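\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gb}{\overline\Gamma}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Deterministic parallel algorithms for the LLL]{Deterministic parallel algorithms for the Lov\'asz Local Lemma: multiplicative slack and lopsided dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

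\begin{abstract}
The Lov\'asz Local Lemma (LLL) shows that a family of bad-events can be avoided when $epd\le 1$, where $p$ bounds their probabilities and $d$ their dependency. Harris gave a deterministic parallel algorithm for bad-events decided by small automata. It needs slack in the exponent: either $epd^{1+\eps}\le 1$, or Shearer's criterion for the probabilities $p^{1-\eps}$, with $\eps$ constant.

We give an $NC$ algorithm which only needs Shearer's criterion for the probabilities $(1+\eps)p$, where $\eps$ may be inverse-polylogarithmic. This is the whole range in which the standard bounds for the randomized parallel Moser--Tardos algorithm are polylogarithmic. The bad-events may have any number of variables and neighbors, and may be decided by any automata of polynomial size. The algorithm also covers lopsided dependency and a form of the MT-distribution.

As an application, we find in $NC$ a satisfying assignment of any $k$-CNF formula in which each variable occurs at most $2^{k+1}/(e(k+1))$ times, with $k$ part of the input. This bound is asymptotically optimal.
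\end{abstract}

\maketitle

\section{Introduction}

We study the Lov\'asz Local Lemma (LLL) \cite{el} in its variable setting. There are independent variables $X(1),\dots,X(n)$ over an alphabet $\Sigma$, and a family $\cB$ of bad-events. Each $B\in\cB$ is determined by a non-empty set of variables $\var(B)$ and has probability $p(B)$. A configuration is \emph{good} if no bad-event holds on it.

For an event $E$, let $U(E)$ be the set of bad-events which share a variable with $E$. In the \emph{ordinary} dependency relation, $A\sim B$ means $A\in U(B)$. Let $d=\max_{B\in\cB}|U(B)|$, and let $p_{\min},p_{\max}$ be the extreme values of $p$. The symmetric LLL provides a good configuration when $ep_{\max}d\le1$. The weakest sufficient condition for abstract events with a given relation $\sim$ is \emph{Shearer's criterion} \cite{shearer}, which we recall in Section~\ref{sec-background}.

The resampling algorithm of Moser \& Tardos \cite{mt} (the MT algorithm) finds a good configuration, and Kolipaka \& Szegedy \cite{ks} extended its analysis to Shearer's criterion. If the criterion still holds for the probabilities $(1+\eps)p$, its parallel versions take time proportional to $1/\eps$, up to logarithmic factors \cite{mt,ks,hh}. We call this \emph{multiplicative slack}.

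\subsection{Earlier deterministic algorithms}
Moser \& Tardos derandomized their algorithm for constant multiplicative slack and constant $d$. Chandrasekaran, Goyal \& Haeupler \cite{cgh} allowed unbounded $d$, at the price of the stronger condition $ep_{\max}d^{1+\eps}\le1$. Faster parallel algorithms under that condition appear in \cite{hh,juntas}, for bad-events on logarithmically or polylogarithmically many variables.

Harris \cite{harris} extended this approach to Shearer's criterion for the vector $p^{1-\eps}$. His $NC^2$ algorithm allows bad-events on many variables, provided that they are decided by small automata. All these algorithms list the witnesses for a long run of the MT algorithm, and the slack in the exponent is what keeps the list short. A recent paper of Mishra \& Tsintsilidas \cite{feasible} asks, in the language of bounded arithmetic, whether constant multiplicative slack suffices when $d$ is unbounded.

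Harvey, Srivastava \& Vondr\'ak \cite{hsv} took another route. They fix the variables one at a time, and use the multilinearity of the independence polynomial to stay within Shearer's criterion. This needs only multiplicative slack, but it is sequential, and its running time is exponential in $\sqrt{n/\eps}$ up to logarithmic factors.

\subsection{Results and overview}
In the following statements $N$ is the input size, $c$ is an arbitrary constant, and $\log^{-c}N\le\eps\le1$. Each bad-event is given by an automaton with $\poly(N)$ states.

\bigskip
\noindent\textbf{Multiplicative slack.} For the ordinary dependency relation, we show the following.

\begin{theorem}\label{thm-shearer}
Suppose that $p\le q$, where $(1+\eps)q$ satisfies Shearer's criterion and $q_{\min}\ge1/\poly(N)$. Then a good configuration can be found in $NC$.
\end{theorem}

\begin{corollary}\label{cor-sym}
If $(1+\eps)ep_{\max}d\le1$, then a good configuration can be found in $NC$.
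\end{corollary}

These should be compared with \cite[Theorem 1.3]{harris}. The factor $d^{\eps}$ lost there becomes $1+1/\polylog(N)$. Also, the automata need no longer have size polynomial in $d$ or in $1/p(B)$.

\bigskip
\noindent\textbf{Lopsided dependency.} The lopsided LLL \cite{es} ignores pairs of events which are positively related. We say that two events \emph{agree on the variable $k$} if, for some $\Sigma'\subseteq\Sigma$, both depend on $X(k)$ only through the indicator of $X(k)\in\Sigma'$, and both are non-decreasing in this indicator. For example, two clauses agree on a variable which they contain with the same sign.

\begin{definition}\label{def-dep}
A \emph{dependency relation} is a reflexive symmetric relation $\sim$ on $\cB$ such that related events share a variable, and unrelated events agree on every variable which they share.
\end{definition}

The lopsided setting is the first case listed in \cite{harris} as not covered there. Our algorithm works for every dependency relation. In terms of the asymmetric criterion, this reads as follows.

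\begin{theorem}\label{thm-lop}
Let $\sim$ be a dependency relation. Suppose that some $\rho:\cB\to(0,1)$ satisfies, for all $B\in\cB$,
\[
(1+\eps)p(B)\le\rho(B)\prod_{A\sim B,\,A\ne B}(1-\rho(A)),\qquad \prod_{A\in U(B)}(1-\rho(A))\ge\frac1{\poly(N)}.
\]
Then a good configuration can be found in $NC$.
\end{theorem}

All three statements follow from Theorem~\ref{thm-main}. That theorem also bounds a weighted sum of auxiliary events, as in the MT-distribution of \cite{hss}.

\bigskip
\noindent\textbf{The method.} We do not simulate the MT algorithm. As in \cite{hsv}, we transform the product distribution into a single configuration while preserving Shearer's criterion. However, we move all the variables at once, in polylogarithmically many small steps. Such walks are familiar from discrepancy theory \cite{bansal} and stochastic localization \cite{eldan}. Each step has a random part, which we derandomize, and a drift along the logarithmic gradient of the independence polynomial.

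The main difficulty is that the walk may approach the boundary of Shearer's region, where the drift cannot be computed and small steps are unsafe. We prevent this with a potential function that penalizes large witnesses. Each event also has its own reserve of slack, which it spends when the potential is too sensitive to it. Proposition~\ref{prop-key} shows that the drift then cancels nearly all the second-order growth of the potential.

\subsection{Applications}
Our main application is to satisfiability. Here a $k$-CNF formula has $k$ distinct variables in each clause.

\begin{theorem}\label{thm-sat}
There is an $NC$ algorithm which, given $k$ and a $k$-CNF formula in which each variable occurs in at most $\frac{2^{k+1}}{e(k+1)}$ clauses, finds a satisfying assignment.
\end{theorem}

This matches the existence bound of Gebauer, Szab\'o \& Tardos \cite{gst}. They also constructed unsatisfiable formulas with $(1+o(1))\frac{2^{k+1}}{ek}$ occurrences per variable, and at that point satisfiability is NP-complete \cite{kst}. For unbounded $k$, the algorithms of \cite{cgh,harris} allow $2^{(1-\Omega(1))k}$ occurrences.

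For an example with large events, consider a hypergraph with edges of size at most $k$, each of which meets at most $d$ edges. Hoeffding's bound and Corollary~\ref{cor-sym} give, in $NC$, a two-coloring of discrepancy at most $\sqrt{2k\log(6d)}$.

\subsection{Limitations}
\begin{enumerate}
\item \textbf{Slack.} One would most like a deterministic polynomial-time algorithm with inverse-polynomial slack, which would cover $ep_{\max}d\le1$ for all $d$. We do not prove this. The obstacle is Theorem~\ref{thm-count}, which only handles witnesses of polylogarithmic size.
\item \textbf{Exponents.} The exponents in our time and processor bounds are large, and depend on $c$. Where the $NC^2$ algorithm of \cite{harris} applies it is faster, and its bound for the MT-distribution is sharper.
\item \textbf{The model.} We need automata, and not just an oracle for conditional probabilities. We do not treat permutations or other non-product spaces.
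\end{enumerate}

\subsection{Notation and conventions}
An automaton reads $X(1),\dots,X(n)$ in this order, with a transition table that may depend on the position, and accepts if it ends in a designated state. We may assume that the automaton for $E$ ignores the values of variables outside $\var(E)$. An $NC$ algorithm is deterministic, and uses $\poly(N)$ processors and $\polylog(N)$ time.

Logarithms are natural, and $N$ is assumed to be sufficiently large. Input numbers have $\poly(N)$ bits. We keep computed numbers to $N$ binary places, and ignore the resulting exponentially small errors.

For a power series $F$ in variables $x_v$, we write $F^{[j]}$ for its part of degree $j$, and $D_vF=x_v\,\partial F/\partial x_v$. The notation $F\preceq F'$ means that the inequality holds for each coefficient. We use the same symbol for a series and for its value at the current vector $x$.

\section{Background on the Shearer criterion}\label{sec-background}

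Let $V$ be a finite set with a reflexive symmetric relation $\sim$, and let $\Gb(v)=\{u:u\sim v\}$. A set is \emph{stable} if its distinct elements are unrelated. For $T\subseteq V$ define
\[
Q_T(x)=\sum_{\text{stable }I\subseteq T}\ \prod_{v\in I}(-x_v),\qquad Q=Q_V.
\]

A \emph{wdag} \cite{hh} is a finite acyclic digraph with nodes labeled from $V$, in which two nodes are joined by an edge exactly when their labels are related. Its weight is the product of the values $x_v$ over the labels of its nodes. A \emph{prefix} is a set of nodes closed under taking predecessors. A wdag $G$ is determined by a prefix $H$ together with $G-H$, and every sink of $G-H$ is a sink of $G$.

For $U\subseteq V$, let $h(U)=h_x(U)$ be the total weight of the wdags whose sinks all have labels in $U$, including the empty wdag. Let $\mu_v=x_vh(\Gb(v))$. A non-negative vector $x$ \emph{converges}, or satisfies Shearer's criterion, if $h_x(V)<\infty$.

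\begin{proposition}\label{prop-basic}
\begin{enumerate}
\item A vector $x$ converges if and only if $Q_T(x)>0$ for all $T$. The series $Q_{T\setminus U}/Q_T$ counts the wdags with labels in $T$ and sink labels in $U$. In particular $h(U)=Q_{V\setminus U}/Q$.
\item $h(U\cup U')\preceq h(U)h(U')$.
\item $D_vQ=-\mu_vQ$, and the series $-\log Q$ has non-negative coefficients.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is standard; see \cite{viennot,ss,ks}. For (2), split off the prefix generated by the sinks with labels in $U$. For (3), we have $D_vQ=-x_vQ_{V\setminus\Gb(v)}$, and so $D_v(-\log Q)=\mu_v\succeq0$.
\end{proof}

We will use a perturbation bound, similar to the slack estimates of \cite{hv}.

\begin{proposition}\label{prop-pad}
Suppose $x$ converges, $\delta\ge0$, and $\alpha=\sum_v\delta_vh_x(\Gb(v))\le1/4$. Then $x+\delta$ converges, and $h_{x+\delta}(U)\le(1+2\alpha)h_x(U)$ for all $U$.
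\end{proposition}
\begin{proof}
We have
\[
Q_T(x+\delta)=\sum_{\text{stable }I\subseteq T}Q_{T\setminus\bigcup_{v\in I}\Gb(v)}(x)\prod_{v\in I}(-\delta_v).
\]
By Proposition~\ref{prop-basic}, the term for $I$ has absolute value at most $Q_T(x)\prod_{v\in I}\delta_vh_x(\Gb(v))$. So $Q_T(x+\delta)\ge(2-e^\alpha)Q_T(x)\ge Q_T(x)/(1+2\alpha)$, and $x+\delta$ converges. Also $Q_{V\setminus U}(x+\delta)\le Q_{V\setminus U}(x)$, since $1/Q_{V\setminus U}\succeq0$.
\end{proof}

We can now state the main result. Here $V=\cB$, with a given dependency relation. Let $\cE$ be a set of auxiliary events with weights $c_E\ge0$. Define $\mu(E)=p(E)h_p(U(E))$, and write $E(X)$ for the indicator of $E$.

\begin{theorem}\label{thm-main}
Let $c$ be a constant and $\log^{-c}N\le\eps\le1$. Suppose that $n$, $|\Sigma|$ and $|\cB|+|\cE|$ are at most $N$, and that each event of $\cB\cup\cE$ is decided by an automaton with at most $N$ states. Suppose that $(1+\eps)p$ converges, with $h_{(1+\eps)p}(U(E))\le N$ for all $E\in\cB\cup\cE$. Then, given $N$ and $\eps$, an $NC$ algorithm finds a good configuration $X$ with
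\[
\sum_{E\in\cE}c_EE(X)\le\sum_{E\in\cE}c_E\bigl((1+\eps)\mu(E)+1/N\bigr).
\]
\end{theorem}

The bound on $h$ plays the role of the work parameter $W_\eps$ in \cite{harris}. The algorithm needs a subroutine to estimate weights of wdags, which we defer to Appendix~\ref{app-count}.

\begin{theorem}\label{thm-count}
Let $C$ be a constant. Let $\mathcal U$ be a family of subsets of $V$ containing every $\Gb(v)$, with $|V|,|\mathcal U|\le N^C$. Suppose $x$ converges, and each $U\in\mathcal U$ has $h(U)\le N^C$ and $\sum_{u\in U}\mu_u\le\log^CN$. Then the values $h(U)^{[j]}$, for $U\in\mathcal U$ and $j\le\log^CN$, can be computed in $NC$ with additive error $N^{-C}$.
\end{theorem}

\section{A walk on product distributions}\label{sec-walk}

Let $\lambda=N^{-5}$. We generate each variable from $b=O(\log N)$ fair bits in $\{-1,1\}$, so that the law of $X$ changes by at most $\lambda$ in total variation. The automata can read these bits using $\poly(N)$ states. The letter $i$ will index bits, and $i\in\var(v)$ means that $i$ is a bit of a variable of $v$.

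Let $V$ consist of $\cB$, $\cE$, and one \emph{clock} for each variable $k$, which has variable set $\{k\}$. The clocks will force the walk to finish. Let $U_v$ be the set of elements of $V$ which share a variable with $v$. We extend $\sim$ by relating each $v\notin\cB$ to all of $U_v$. Thus $|V|\le2N$, and $\Gb(v)\subseteq U_v$ for all $v$.

The walk maintains a mean $z_i\in(-1,1)$ and a number $y_i>0$ for each bit. Let $p_v(z)$ be the probability of the event $v$ when the bits are independent with means $z$. The \emph{load} of $v$ is
\[
P_v=\begin{cases}p_v(z)+\lambda&\text{if }v\in\cB,\\ \lambda(p_v(z)+\lambda)&\text{if }v\in\cE,\\ \lambda\bigl(1+\frac1b\sum_{i\in\var(v)}y_i\bigr)&\text{if $v$ is a clock.}\end{cases}
\]
Every load is at least $\lambda^2$. A \emph{move} by a vector $\theta$, with $|\theta_i|\le1/4$, is the simultaneous update
\[
z_i\leftarrow z_i+(1-z_i^2)\theta_i,\qquad y_i\leftarrow y_i(1-z_i\theta_i).
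\]
It multiplies $P_v$ by a factor $1+\Delta_v(\theta)$, which is multilinear in the $\theta_i$ with $i\in\var(v)$. We write the linear part of $\Delta_v$ as $\langle a_v,\theta\rangle$.

The next lemma is a form of hypercontractivity. It is the reason why the number of variables in an event will not matter.

\begin{lemma}\label{lem-hyper}
Let $f$ be the multilinear extension of a $[0,1]$-valued function of the bits, with $f(z)\ge e^{-\Lambda}$ and $\Lambda\ge4$. Suppose a move by $\theta$ multiplies $f(z)$ by $\sum_Ic_I\prod_{i\in I}\theta_i$. Then
\begin{equation}\label{eq-hyper}
\sum_I\Lambda^{-|I|}c_I^2\le e^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=\Lambda/(\Lambda-1)\le2$. Consider the positive operator which sends $f$ to its value after the move $\xi/\sqrt\Lambda$, as a function of uniform signs $\xi$. We claim that it is a contraction from $L^r$ (under the means $z$) to $L^2$. Since $r\le2$, this property tensorizes by Minkowski's inequality (see \cite[Chapters 9--10]{odonnell}). So it suffices to treat one bit $Y$ and a function $f\ge0$ with $\bE f=1$.

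In this case a move gives the value $1+c_1\theta$, where $c_1=\bE[fY]-\bE Y$. Pinsker's inequality gives $\bE[f\log f]\ge c_1^2/2$, and Jensen's inequality gives $\log\bE f^r\ge(r-1)\bE[f\log f]$. Hence $\|f\|_r^2\ge e^{c_1^2/\Lambda}\ge1+c_1^2/\Lambda$, as claimed.

For the given $f$, the left side of (\ref{eq-hyper}) is therefore at most $\|f\|_r^2/f(z)^2\le f(z)^{2/r-2}\le e^2$.
\end{proof}

\begin{proposition}\label{prop-a}
Each $1+\Delta_v$ satisfies (\ref{eq-hyper}) with $\Lambda=O(\log N)$, and so $\|a_v\|^2=O(\log N)$. If $u\not\sim v$ then $\langle a_u,a_v\rangle\ge0$, and if $u\notin U_v$ then $\langle a_u,a_v\rangle=0$.
\end{proposition}
\begin{proof}
For an event $v$, apply Lemma~\ref{lem-hyper} to $(p_v+\lambda)/(1+\lambda)$. For a clock, $\Delta_v$ is linear and $\sum_i|a_{vi}|\le1$. The last assertion is clear.

Now suppose $u\not\sim v$ share a variable $k$. They are bad-events which agree on $k$. So both $p_u$ and $p_v$ depend on the bits of $k$ only through $\Pr(X(k)\in\Sigma')$, and are non-decreasing in this quantity. Hence $a_{ui}a_{vi}\ge0$ for each bit $i$ of $k$.
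\end{proof}

Our moves have the form $\theta=\sqrt\tau\,\xi-\tau g$, where $\xi$ is a vector of signs. We call the pair $(\tau,g)$ \emph{admissible} if $1/N\le\tau\le\log^{-20}N$ and $\sum_{i\in\var(v)}g_i^2\le\tau^{-1/2}$ for all $v$. In that case $\sqrt\tau/2\le|\theta_i|\le2\sqrt\tau$.

\begin{proposition}\label{prop-moments}
If $(\tau,g)$ is admissible and $\xi$ is uniform, then for all $u,v\in V$ we have
\begin{equation}\label{eq-moments}
\begin{split}
\bE\Delta_v&=-\tau\langle a_v,g\rangle+O\bigl((\tau\log N)^{3/2}\bigr),\\
\bE\Delta_u\Delta_v&=\tau\langle a_u,a_v\rangle+O\bigl((\tau\log N)^{3/2}\bigr).
\end{split}
\end{equation}
Moreover, $\bE\Delta^2=O(\tau\log N)$ for any multilinear $\Delta$ on the bits of $\var(v)$ such that $\Delta(0)=0$ and $1+\Delta$ satisfies (\ref{eq-hyper}) with $\Lambda=O(\log N)$.
\end{proposition}
\begin{proof}
For one coordinate and any reals $f_0,f_1$, Cauchy--Schwarz gives
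\[
\bE(f_0+f_1\theta_i)^2=(f_0-\tau g_if_1)^2+\tau f_1^2\le(1+\tau g_i^2)(f_0^2+2\tau f_1^2).
\]
An inequality between positive semidefinite forms is preserved by tensor products. So every multilinear polynomial on the bits of $\var(v)$, with coefficients $f_I$, has second moment at most $e\sum_I(2\tau)^{|I|}f_I^2$. By (\ref{eq-hyper}), this gives $\bE\Delta^2=O(\tau\Lambda)$ and $\bE(\Delta_v-\langle a_v,\theta\rangle)^2=O(\tau^2\Lambda^2)$. Thus $\bE\Delta_u\Delta_v$ is within $O((\tau\Lambda)^{3/2})$ of
\[
\bE\langle a_u,\theta\rangle\langle a_v,\theta\rangle=\tau\langle a_u,a_v\rangle+\tau^2\langle a_u,g\rangle\langle a_v,g\rangle=\tau\langle a_u,a_v\rangle+O(\Lambda\tau^{3/2}).
\]

Finally, $\bE\Delta_v=\Delta_v(-\tau g)$. By (\ref{eq-hyper}) and Cauchy--Schwarz, the terms of degree at least two contribute at most $e\bigl(\sum_{I\subseteq\var(v),|I|\ge2}\prod_{i\in I}\Lambda\tau^2g_i^2\bigr)^{1/2}=O(\Lambda\tau^{3/2})$.
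\end{proof}

The automata let us replace the uniform signs by a small distribution. The proof is in Appendix~\ref{app-fool}.

\begin{theorem}\label{thm-fool}
For admissible $(\tau,g)$, we can construct in $NC$ a distribution $\cD$ on sign vectors $\xi$, with support of size $\poly(N)$, under which (\ref{eq-moments}) holds. Every $\xi$ in its support has $|\Delta_v|\le2\sqrt\tau\log^3N$ for all $v$.
\end{theorem}

\section{The potential function}\label{sec-potential}

We fix the parameters
\[
\eps'=\frac{\eps^2}{100\log N},\qquad K=\Bigl\lceil\frac{\log^3N}{\eps^2}\Bigr\rceil,\qquad s=K^{20},\qquad S=K^{22},\qquad\tau=S^{-10}.
\]
A quantity is \emph{negligible} if it is $e^{-\Omega(K)}$, which is below every inverse power of $N$.

Let $\phi(j)=(1+j/s)^K$, and write $F^\phi=\sum_j\phi(j)F^{[j]}$ for a series $F$. The function $\phi$ is increasing, and $\phi(j+k)\le\phi(j)\phi(k)$. So for $F,F'\succeq0$ we have
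\begin{equation}\label{eq-phi}
F^\phi\cdot F'\le(FF')^\phi\le F^\phi\cdot(F')^\phi.
\end{equation}

Each $v\in V$ has a \emph{scale} $t_v\in(0,e^{\eps'}]$, which is its remaining slack, and a fixed base weight $w_v^0\ge1$. A \emph{state} is a triple $(z,y,t)$. It determines
\[
x_v=t_vP_v,\qquad w_v=w_v^0(e^{\eps'}/t_v)^K.
\]
Treating the $w_v$ as constants, we define the series $\hat\mu_v=x_vh(U_v)$ and $F=\sum_vw_v\hat\mu_v$. The potential, and the share of $v$ in it, are
\[
\Psi=F^\phi,\qquad\psi_v=w_v\hat\mu_v^\phi.
\]
Note that $\hat\mu_v=\mu_vR_v$, where $R_v=Q_{V\setminus U_v}/Q_{V\setminus\Gb(v)}\succeq1$.

We also need the derivatives $F_v=D_vF$ and $F_{uv}=x_ux_v\,\partial^2F/\partial x_u\partial x_v$, and their weighted values $m_v=F_v^\phi$ and $m_{uv}=F_{uv}^\phi$. Let $\chi_v=\sum_jj\mu_v^{[j]}/\mu_v$ be the mean degree of $\mu_v$, and let $\gamma_v=\sum_{u\in U_v}\mu_u$.

It is helpful to view $\Psi$ as a sum of non-negative terms. Each term comes from a monomial $\prod_vx_v^{n_v}$ of some $\hat\mu_o$. It has \emph{root} $o$ and degree $j=\sum_vn_v$. We write $\Psi[f]$ for the sum of the terms weighted by a function $f$, so that $m_v=\Psi[n_v]$. We put $n_U=\sum_{v\in U}n_v$.

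\subsection{Consequences of a small potential}
We call a state \emph{regular} if $\Psi\le N^8$. Part (2) below uses the splitting of large witnesses from \cite{cgh,hh}.

\begin{lemma}\label{lem-regular}
In a regular state, $x$ converges, and the following hold for all $v$.
\begin{enumerate}
\item $t_v\ge1$, $\lambda^2\le x_v<1$, and $w_v,h(U_v)\le N^{18}$.
\item $\sum_je^{j/s}\hat\mu_v^{[j]}\le N^{O(1)}$. Hence the terms of $\Psi$ with degree $j>S$ have negligible sum, even when weighted by $j^3e^{j/4s}$.
\item $\chi_v\le2S$, and $\gamma_v^2\le18\log N\sum_{u\in U_v}\mu_u\chi_u$. In particular $\gamma_v\le36S\log N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h(V)\le\prod_vh(U_v)<\infty$, so $x$ converges and $x_v<1$. Also $N^8\ge w_vx_v\ge(e^{\eps'}/t_v)^{K-1}\lambda^2$. Since $\eps'K=\Omega(\log^2N)$, this forces $t_v\ge1$. Then $x_v\ge\lambda^2$, and the rest of (1) follows from $w_vx_vh(U_v)\le\Psi$.

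For (2), let $G$ be a wdag with sink labels in $U_v$ and at least $s$ nodes. We claim it has a prefix of size between $s$ and $2s$ whose sink labels lie in a single set $U_u$. If some node generates a prefix of size greater than $s$, choose a minimal such node, and pass to that prefix with the node deleted. We now have a prefix with at least $s$ nodes and sink labels in some $U_u$, in which every sink generates at most $s$ nodes. Adding these smaller prefixes one at a time proves the claim.

So, putting $q_l=\sum_uh(U_u)^{[l]}$, we have
\[
h(U_v)^{[j]}\le\sum_{l=s}^{2s}q_l\,h(U_v)^{[j-l]}\qquad\text{for }j\ge s.
\]
Since $\phi(s)=2^K$, we have $\sum_{l=s}^{2s}e^{l/s}q_l\le e^2\lambda^{-2}2^{-K}\Psi\le1/2$. Thus every partial sum $A$ of $\sum_je^{j/s}h(U_v)^{[j]}$ satisfies $A\le eN^{18}+A/2$. This proves the first assertion of (2). The second holds because $\phi(j)j^3e^{-3j/4s}=e^{-\Omega(K^2)}$ for $j>S=K^2s$.

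For (3), the bound on $\chi_v$ follows from (2), since $\mu_v\preceq\hat\mu_v$ and $\mu_v\ge\lambda^2$. Next let $U=U_v$, and regard the terms of $-\log Q$ as a measure $\nu$ on monomials. Then
\[
\gamma_v=\int n_U\,d\nu,\qquad\nu\{n_U\ge1\}=\log h(U),\qquad\int n_U^2\,d\nu\le\int n_U\,j\,d\nu=\sum_{u\in U}\mu_u\chi_u.
\]
Now apply Cauchy--Schwarz.
\end{proof}

\begin{corollary}\label{cor-compute}
In a regular state, $\Psi$ and all the $\psi_v,\mu_v,m_v$ can be computed in $NC$ to any inverse-polynomial accuracy. Also $\sum_vm_v=O(S)\Psi$ and $\sum_{u,v}m_{uv}=O(S^2)\Psi$. A move with $\max_v|\Delta_v|\le\delta\le1/S$ changes the potential to
\begin{equation}\label{eq-taylor}
\Psi+\sum_vm_v\Delta_v+\frac12\sum_{u,v}m_{uv}\Delta_u\Delta_v+O(\delta^3S^3)\Psi.
\end{equation}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem-regular} we may discard degrees above $S$, and apply Theorem~\ref{thm-count} to the sets $U_v$ and $\Gb(v)$. We obtain $m_v$ as a difference quotient, by decreasing $x_v$ by an inverse-polynomial fraction. The two sums are at most $\Psi[j]$ and $\Psi[j^2]$. For a term of degree $j$, the relative error of the second-order expansion is at most $(\delta j)^3e^{\delta j}$. Lemma~\ref{lem-regular}(2) bounds all three quantities.
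\end{proof}

\subsection{The second-order terms}
We will use the drift $g=\sum_v\mu_va_v$. By (\ref{eq-moments}) and (\ref{eq-taylor}), the leading term of the expected change in $\Psi$ is then
\begin{equation}\label{eq-change}
\frac\tau2\sum_{u,v}\langle a_u,a_v\rangle e_{uv},\qquad\text{where }e_{uv}=m_{uv}-m_u\mu_v-m_v\mu_u.
\end{equation}
The next lemma shows that this would be non-positive if $\phi$ were constant. It expresses the multilinearity used in \cite{hsv}, together with a sign condition that accounts for lopsided dependency.

\begin{lemma}\label{lem-second}
For all $u,v$ we have $F_{uv}\preceq F_u\mu_v+F_v\mu_u$, with equality if $u\sim v$. Also, $F_v\succeq\mu_v\sum_{u\in U_v}w_u\hat\mu_u$.
\end{lemma}
\begin{proof}
We have $FQ=A$, where $A=\sum_ow_ox_oQ_{V\setminus U_o}$. Apply the operator $D_{uv}=x_ux_v\,\partial^2/\partial x_u\partial x_v$ and divide by $Q$. By Proposition~\ref{prop-basic}(3), this gives
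\[
F_{uv}=F_u\mu_v+F_v\mu_u+\frac{D_{uv}A}Q-F\,\frac{D_{uv}Q}Q.
\]
Every monomial of $A$ or $Q$ is the product over a stable set. So the last two terms vanish if $u\sim v$.

Otherwise let $T=\Gb(u)\cup\Gb(v)$. Then $D_{uv}Q/Q=x_ux_vh(T)$. The contribution of $o$ to $D_{uv}A/Q$ has non-positive coefficients if $o\in\{u,v\}$. For other $o$, it is either zero or $w_ox_ox_ux_vh(U_o\cup T)\preceq w_o\hat\mu_o\cdot x_ux_vh(T)$. Summing over $o$ proves the inequality.

Finally, if $v\in U_u$ then $Q_{V\setminus U_u}$ does not involve $x_v$, and so $D_vh(U_u)=\mu_vh(U_u)$.
\end{proof}

To bound the effect of $\phi$, we need to know that few vertices have a derivative $m_v$ much larger than their own share $\psi_v$.

\begin{definition}
A regular state is \emph{balanced} if the vertices with $m_v>3K\psi_v$ have $\sum m_v\le\Psi/S^3$.
\end{definition}

\begin{proposition}\label{prop-key}
In a balanced state, $\sum_{u,v}\langle a_u,a_v\rangle e_{uv}\le O(K^{-3})\Psi$.
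\end{proposition}
\begin{proof}
If $u\sim v$, then $e_{uv}\ge0$ by Lemma~\ref{lem-second} and (\ref{eq-phi}). If $u\not\sim v$, then $\langle a_u,a_v\rangle\ge0$. By Proposition~\ref{prop-a}, it therefore suffices to show that
\begin{equation}\label{eq-goal}
\sum_u\sum_{v\in U_u}\max\{e_{uv},0\}=O(K^{-4})\Psi.
\end{equation}
We use balance in the following form:
\begin{equation}\label{eq-balance}
\sum_vm_vf_v\le3K\sum_v\psi_vf_v+\Psi/S\qquad\text{for all }f\in[0,S^2]^V.
\end{equation}
In particular, $\Psi[j]=\sum_vm_v\le4K\Psi$.

\smallskip
\emph{Step 1: two bounds on $e_{uv}$.} Clearly $e_{uv}\le m_{uv}$. By Lemma~\ref{lem-second} and (\ref{eq-phi}), we also have $e_{uv}\le m_u(\mu_v^\phi-\mu_v)+m_v(\mu_u^\phi-\mu_u)$. Put $\beta_u=\sum_{v\in U_u}(\mu_v^\phi-\mu_v)$. By symmetry, the left side of (\ref{eq-goal}) is at most
\[
2\sum_u\min\Bigl\{m_u\beta_u,\ \sum_{v\in U_u}m_{uv}\Bigr\}.
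\]

Fix $u$, and let $U=U_u$. Multiply each $x_v$ with $v\in U$ by $1+\frac1{4(1+\gamma_u)}$. By Proposition~\ref{prop-pad}, this at most doubles $F$. So the terms of $F$ with $n_U>K^2(1+\gamma_u)$ sum to at most $2e^{-K^2/5}\Psi$. For $j\le S$ we have $j^2\phi(j)=e^{o(K^2)}$, and larger degrees are covered by Lemma~\ref{lem-regular}(2). Up to a negligible error, it follows that
\[
\sum_{v\in U}m_{uv}\le\Psi[n_un_U]\le K^2(1+\gamma_u)m_u.
\]
Using (\ref{eq-balance}), the left side of (\ref{eq-goal}) is therefore at most
\begin{equation}\label{eq-step1}
6K^3\sum_u\psi_u(1+\gamma_u)\min\{1,\beta_u\}+O(K^2/S)\Psi.
\end{equation}

For the next two steps, note that Lemma~\ref{lem-second} and (\ref{eq-phi}) give
\begin{equation}\label{eq-stack}
m_v\ge\mu_v\sum_{u\in U_v}\psi_u,\qquad m_v\ge\mu_v^\phi\sum_{u\in U_v}w_u\hat\mu_u.
\end{equation}

\smallskip
\emph{Step 2: $\gamma_u$ is moderate on average.} The mean degree of $\hat\mu_v=\mu_vR_v$ is at least $\chi_v$, and weighting by the increasing function $\phi$ can only raise it. So $\sum_v\chi_v\psi_v\le\Psi[j]\le4K\Psi$. By Lemma~\ref{lem-regular}(3), (\ref{eq-stack}) and (\ref{eq-balance}),
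\[
\sum_u\psi_u\gamma_u^2\le18\log N\sum_v\chi_v\mu_v\sum_{u\in U_v}\psi_u\le18\log N\sum_v\chi_vm_v=O(K^3)\Psi.
\]

\smallskip
\emph{Step 3: $\beta_u$ is small on average.} Let $\omega_u=1-\hat\mu_u/\hat\mu_u^\phi$. Since $1-1/\phi(j)\le Kj/s$, we have
\[
\sum_u\psi_u\omega_u=\Psi[1-1/\phi(j)]\le4K^2\Psi/s.
\]
By (\ref{eq-phi}) we have $\hat\mu_v^\phi\ge\mu_v^\phi R_v$, and hence $\mu_v^\phi-\mu_v\le\omega_v\mu_v^\phi$. Also $\psi_u=\psi_u\omega_u+w_u\hat\mu_u$. So (\ref{eq-stack}) and (\ref{eq-balance}) give
\begin{align*}
\sum_u\psi_u\min\{1,\beta_u\}&\le\sum_u\psi_u\omega_u+\sum_v\omega_v\mu_v^\phi\sum_{u\in U_v}w_u\hat\mu_u\\
&\le\sum_u\psi_u\omega_u+\sum_v\omega_vm_v=O(K^3/s)\Psi.
\end{align*}

By Steps 2 and 3 and Cauchy--Schwarz, the sum in (\ref{eq-step1}) is $O(K^3/\sqrt s)\Psi=O(K^{-7})\Psi$. This proves (\ref{eq-goal}).
\end{proof}

A state which is not balanced can be improved by spending slack.

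\begin{proposition}\label{prop-balance}
Given a regular state, an $NC$ algorithm either certifies that it is balanced, or decreases some scales so that the potential is multiplied by at most $1-S^{-10}$.
\end{proposition}
\begin{proof}
Since $m_v\ge\psi_v\ge\lambda^2$, Corollary~\ref{cor-compute} gives these values with relative error $1/N$. So we can find a set $U$ which contains all $v$ with $m_v>3K\psi_v$, and only $v$ with $m_v>2K\psi_v$. Let $m(U)=\sum_{v\in U}m_v$. We can either certify that $m(U)\le\Psi/S^3$, or that $m(U)\ge\Psi/(2S^3)$.

In the second case, multiply $t_v$ by $e^{-\delta}$ for all $v\in U$, where $\delta=S^{-6}$. A term with root $o$ is multiplied by $\exp(\delta(K\mathbf 1_{o\in U}-n_U))$. So $\Psi$ changes by
\[
-\delta\sum_{v\in U}(m_v-K\psi_v)+O(\delta^2S^2)\Psi\le-\tfrac14S^{-9}\Psi+O(S^{-10})\Psi\le-S^{-10}\Psi.\qedhere
\]
\end{proof}

\section{The parallel algorithm}\label{sec-alg}

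We may assume that $\sum_Ec_E=1$, or else that $\cE=\emptyset$. We set $w_E^0=1+N^{10}c_E$ for $E\in\cE$, and $w_v^0=1$ for all other $v$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Set $z_i=0$ and $y_i=1$ for all bits, and $t_v=e^{\eps'}$ for all $v\in V$
\For{$L=\lceil120\tau^{-1}\log N\rceil$ rounds}
\State Apply Proposition~\ref{prop-balance} until the state is certified to be balanced
\State Compute estimates $\tilde\mu_v=\mu_v\pm N^{-3}$, and set $g=\sum_v\tilde\mu_va_v$
\State Construct the distribution $\cD$ of Theorem~\ref{thm-fool}
\State For each $\xi$ in its support, estimate to within $N^{-20}$ the potential after the move $\sqrt\tau\xi-\tau g$
\State Make the move with the least estimate
\EndFor
\State Return the configuration $X$ given by the signs of the $z_i$
\end{algorithmic}
\caption{Finding a good configuration}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
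\emph{The initial potential.} Extend $p$ by zero to $V\setminus\cB$. Each $U_v\cap\cB$ is empty or lies in some $U(E)$, so $h_{(1+\eps)p}(U_v)\le N$. Since $\phi(j)\le e^{Kj/s}\le e^{\eps'j}$, the initial value of $\hat\mu_v^\phi$ is at most the value of $\hat\mu_v$ at the vector $e^{2\eps'}P$. This vector is at most $e^{2\eps'}p+3\lambda$. Apply Proposition~\ref{prop-pad}, with $\alpha\le6N^{-3}$, and then the log-convexity of $r\mapsto h_{e^rp}(U_v)$. We get
\[
\hat\mu_v^\phi\le e^{2\eps'}P_v(1+N^{-2})N^{2\eps'/\log(1+\eps)}h_p(U_v)\le(1+\eps/5)P_vh_p(U_v).
\]
For $E\in\cE$ we have $P_Eh_p(U_E)\le\lambda(\mu(E)+2\lambda N)$. So the initial potential satisfies
\begin{equation}\label{eq-initial}
\Psi_0\le(1+\eps/5)N^5\sum_Ec_E\mu(E)+O(N^2)\le2N^6.
\end{equation}

\emph{One round.} Suppose that $\Psi\le N^7$ at the start of a round. Line 3 does not increase $\Psi$. By Proposition~\ref{prop-a} and Lemma~\ref{lem-regular}(3),
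\[
\sum_{i\in\var(u)}g_i^2\le\Bigl(\sum_{v\in U_u}|\tilde\mu_v|\,\|a_v\|\Bigr)^2=O(S^2\log^3N)\le\tau^{-1/2},
\]
so $(\tau,g)$ is admissible. Each candidate move satisfies (\ref{eq-taylor}) with $\delta=2S^{-5}\log^3N$. In particular it leads to a regular state, so that Corollary~\ref{cor-compute} applies in line 6.

Now average (\ref{eq-taylor}) over $\cD$. The third-order term, the errors in (\ref{eq-moments}), and the errors in $\tilde\mu$ each contribute $O(\tau/S)\Psi$. So does the error in line 6. The remaining change is (\ref{eq-change}), which Proposition~\ref{prop-key} bounds. Thus the chosen move multiplies $\Psi$ by at most $1+O(\tau K^{-3})$. By induction, throughout the algorithm we have
\begin{equation}\label{eq-final}
\Psi\le\exp\bigl(O(K^{-3}\log N)\bigr)\Psi_0\le(1+\eps/5)\Psi_0\le N^7.
\end{equation}

\emph{Complexity.} We always have $\Psi\ge\lambda^2$, and all the moves together increase $\Psi$ by a factor of at most two. So line 3 decreases the scales $O(S^{10}\log N)$ times in total. This number and $L$ are polylogarithmic. The vectors $a_v$ are computed by multiplying transition matrices. Hence the algorithm is in $NC$.

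\emph{The output.} A move multiplies $y_i^2/(1-z_i^2)$ by
\[
\frac{(1-z_i\theta_i)^2}{1-2z_i\theta_i-(1-z_i^2)\theta_i^2}=1+\frac{\theta_i^2}{1-2z_i\theta_i-(1-z_i^2)\theta_i^2}\ge1+\frac\tau5.
\]
So at the end this ratio is at least $N^{20}$. By Lemma~\ref{lem-regular}(1), every load is less than one. For the clocks this gives $y_i\le b/\lambda$, and hence $1-z_i^2\le N^{-9}$. There are at most $N^2$ bits, so a sample with means $z$ equals the vector of signs with probability at least $1-\lambda$. Consequently $E(X)\le p_E(z)+\lambda$ for every event $E$.

For $B\in\cB$ we get $B(X)\le P_B<1$, so $X$ is good. Also,
\[
N^5\sum_{E\in\cE}c_EE(X)\le\sum_{E\in\cE}w_Ex_E\le\Psi.
\]
Together with (\ref{eq-initial}) and (\ref{eq-final}), this gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shearer}, Corollary~\ref{cor-sym} and Theorem~\ref{thm-lop}]
We apply Theorem~\ref{thm-main} with $\cE=\emptyset$, and with a power of $N$ in place of $N$.

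For the ordinary relation, convergence of $(1+\delta)x$ implies $\mu_B\le1/\delta$ at $x$ \cite[Proposition A.1]{harris}. At $x=(1+\eps/2)q$ we thus have $h(U(B))=\mu_B/x_B=O(1/(\eps q_{\min}))$. This proves Theorem~\ref{thm-shearer}, using $\eps/2$ in place of $\eps$.

The asymmetric criterion implies convergence and $\mu_B\le\rho(B)/(1-\rho(B))$; see \cite[Proposition 2.3]{harris}, whose proof applies to any relation $\sim$. By Proposition~\ref{prop-basic}(2), at the vector $(1+\eps)p$ we have
\[
h(U(B))\le\prod_{A\in U(B)}(1+\mu_A)\le\prod_{A\in U(B)}(1-\rho(A))^{-1}.
\]
This proves Theorem~\ref{thm-lop}. The same proposition of \cite{harris} shows that the constant vector $1/(ed)$ converges, so Corollary~\ref{cor-sym} follows from Theorem~\ref{thm-shearer}.
\end{proof}

\section{Satisfiability with bounded occurrences}

We bias each variable against its more frequent literal, following the idea of \cite{gst}. We only need to check that enough slack remains.

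\begin{proof}[Proof of Theorem~\ref{thm-sat}]
Let $R\ge1$ be the largest number of occurrences of a variable, so that $k\ge3$. We claim that
\begin{equation}\label{eq-sat}
(1+\eps)e(kR/2+1)\le2^k\qquad\text{for some }\eps=\Omega(1/\log N).
\end{equation}
For $k\ge5$ we have $e(kR/2+1)\le\frac k{k+1}2^k+e\le(1-\frac1{4k})2^k$. The resulting bound also holds for $k=3$ and $k=4$, where $R\le1$ and $R\le2$ respectively. So we may take $\eps=1/(4k)$. If $k$ exceeds a large constant times $\log N$, we may instead take $\eps=1$, because $R\le N$.

Let $\alpha=2/(kR)$, and let $d_l$ be the number of occurrences of a literal $l$. Make $l$ false with probability
\[
\pi_l=\frac{(1+\alpha)^{d_l}}{(1+\alpha)^{d_l}+(1+\alpha)^{d_{\bar l}}}.
\]
By the AM--GM inequality, $\pi_l(1+\alpha)^{d_{\bar l}}\le\frac12(1+\alpha)^{R/2}$. Each clause has a bad-event that it is violated, which is decided by a two-state automaton. Relate two distinct clauses if they contain opposite literals; this is a dependency relation.

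Let $\rho(B)=\alpha/(1+\alpha)=1/(kR/2+1)$ for all $B$. By (\ref{eq-sat}),
\[
p(B)\prod_{A\sim B,\,A\ne B}(1-\rho(A))^{-1}\le\prod_{l\in B}\pi_l(1+\alpha)^{d_{\bar l}}\le e2^{-k}\le\frac{\rho(B)}{1+\eps}.
\]
Also $\prod_{A\in U(B)}(1-\rho(A))\ge(1+\alpha)^{-kR}\ge e^{-2}$. So Theorem~\ref{thm-lop} applies.
\end{proof}

\appendix

\section{Estimating the weights of wdags}\label{app-count}

We prove Theorem~\ref{thm-count}. We expand $h(U)$ by the vertex-deletion recursion \cite{ss,weitz,hsv}, and split the resulting trees as in depth reduction for circuits \cite{vsbr}. We then replace the parts by short weighted lists. Yin \& Zhang \cite{yz} have also used compression of this recursion, for sequential counting on graphs of unbounded degree with fixed slack.

Both appendices use the following standard fact. A \emph{list} is an explicitly given non-negative measure with finite support.

\begin{lemma}\label{lem-thin}
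Let $\nu$ be a list of mass $Z$ on $\poly(N)$ points, and let $R\le\poly(N)$. We can construct in $NC$ a collection of lists $\tilde\nu$, each of mass $Z$ and supported on at most $R$ of those points, with the following property. For every $[0,1]$-valued function $f$, the average of $(\tilde\nu(f)-\nu(f))^2$ over the collection is at most $2Z^2/R$.
\end{lemma}
\begin{proof}
Map a finite field of polynomial size to the points, so that the image of the uniform distribution is within $1/R$ of $\nu/Z$ in total variation. Evaluating a random affine function at $R$ field elements gives pairwise independent samples. Enumerate the affine functions.
\end{proof}

\subsection{Trees and contexts}
Order $V$ arbitrarily, and write $U_{<u}$ and $U_{\le u}$ for initial segments of a set $U$. A \emph{symbol} is a pair $a=(U,D)$, where $U\in\mathcal U$ and $D$ is an initial segment of $U$.

A \emph{rule} from $a$ is given by a label $u\in U\setminus D$. It has weight $x_u$, \emph{forbidden set} $U_{<u}$, left symbol $(\Gb(u),\emptyset)$ and right symbol $(U,U_{\le u})$. A \emph{tree} from $a$ is either empty, or consists of a rule from $a$ together with trees from its left and right symbols. We require that no label in the left tree lies in the rule's forbidden set. The size of a tree is its number of rules, and its weight is the product of their weights.

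The trees from $(U,D)$ with labels in $T$ have generating function $Q_{T\setminus U}/Q_{T\setminus D}$. Indeed, for $u\in T\cap U$ we have $Q_{T\setminus U_{\le u}}-Q_{T\setminus U_{<u}}=x_uQ_{T\setminus(U_{<u}\cup\Gb(u))}$. Telescoping gives
\[
\frac{Q_{T\setminus U}}{Q_{T\setminus D}}=1+\sum_{u\in(T\cap U)\setminus D}x_u\cdot\frac{Q_{T\setminus(U_{<u}\cup\Gb(u))}}{Q_{T\setminus U_{<u}}}\cdot\frac{Q_{T\setminus U}}{Q_{T\setminus U_{\le u}}},
\]
which is the recursion that determines the generating functions. Thus $h(U)^{[j]}$ is the weight of the trees of size $j$ from $(U,\emptyset)$. The total weight $h_a$ of the trees from any symbol $a$ lies in $[1,N^C]$.

A \emph{context} is a tree in which one empty subtree is designated as the \emph{hole}. Its forbidden set is the union of those of the rules which have the hole on their left. A tree has empty forbidden set. Trees and contexts are called \emph{pieces}. The \emph{type} of a piece records its size, its starting symbol, and the symbol of its hole, if any.

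Consider a weighted family of trees, contexts or rules. These have zero, one or two open symbols respectively. Define its \emph{norm} to be
\[
\max_a\frac1{h_a}\sum_{\text{members from }a}(\text{weight})\prod_{\text{open symbols }a'}h_{a'}.
\]
Suppose families are composed along matching symbols, with or without the constraints from forbidden sets. The norm of the result is then at most the product of their norms.

\begin{lemma}\label{lem-norm}
The rules, the trees, and the contexts of size at most $\log^CN$ each have norm $\polylog(N)$.
\end{lemma}
\begin{proof}
Let $M=\log^CN$. The trees have norm one. A rule from $a$ with label $u$ contributes at most $\mu_uh_a$, so the rules have norm at most $M$.

Next consider the non-empty contexts from $a$ in which the path to the hole only goes right, and ends with the label $u$. Any tree may fill such a hole. So they contribute the weight of the trees from $a$ which have $u$ on their rightmost path. Deleting that rule and its left subtree, and promoting its right subtree, leaves a tree from $a$. The contribution is thus at most $\mu_uh_a$. Including the empty context, the right-going contexts have norm at most $1+M$.

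In any other context, take the last rule at which the path to the hole turns left, say with label $u$. This rule and the right-going context on its left contribute at most $(1+M)\mu_u$. Deleting them as before leaves a tree from $a$ of size at most $M$. To undo the deletion, we specify $u$ and one of at most $M+1$ maximal right-going paths, possibly empty. For each such path, $u$ ranges over one set of $\mathcal U$. So these contexts have norm at most $M(1+M)^2$.
\end{proof}

We \emph{split} a piece of size $j\ge1$ as follows. Walk from its root towards the hole, or towards the larger subtree if there is no hole. Stop at the last rule whose subtree has size greater than $j/2$. This gives four parts: the context above the rule, the rule itself, and its left and right pieces. The upper context has size less than $j/2$. The left and right pieces have size at most $j/2$, except that when we split a context, the one without the hole may be a larger tree. Conversely, any valid composition of four parts with such sizes splits into those same parts.

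Let $k=\lceil\log^{1/5}N\rceil$. Given a piece of size at most $k^\ell$, split repeatedly until all pieces have size at most $k^{\ell-1}$. Two rounds of splitting halve the size, so there are at most $r=O(k^4)$ parts. The \emph{pattern} of this process records all sizes and the sides on which the holes lie, but no symbols. There are $(\log N)^{O(r)}=N^{o(1)}$ patterns.

For a fixed pattern, the pieces correspond bijectively to choices of parts which have matching symbols and satisfy certain pairwise constraints. Each constraint says that the forbidden set of one part avoids the labels of another. The pattern determines which pairs are constrained.

\subsection{Compression}
A \emph{signature} is a pair of subsets of $V$. The signature of a piece or rule consists of its set of labels and its forbidden set. A \emph{test} $f$ is also a pair $(A',B')$ of subsets. Its value on a signature $(A,B)$ is one if $A\cap A'=B\cap B'=\emptyset$, and zero otherwise. A product of tests is a test. Also, $f(P)f(P')$ is the value of $f$ on the union of the signatures of $P$ and $P'$.

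An \emph{oracle} for a measure $\pi$ on tests returns $\int f\,d\pi$ on any given signature, to any inverse-polynomial accuracy. Theorem~\ref{thm-count} follows from the next proposition, by taking a large enough constant $\ell$ and letting $\pi$ be the point mass at the test $(\emptyset,\emptyset)$.

\begin{proposition}
Let $\ell$ be a constant. Let $\nu$ be the weight measure on the pieces of one type, of size at most $\min\{k^\ell,\log^CN\}$. Given $\delta\ge1/\poly(N)$ and an oracle for a measure $\pi$ of mass $\poly(N)$, we can compute a list $\tilde\nu$ of such pieces with
\[
\int|\tilde\nu(f)-\nu(f)|\,d\pi(f)\le\delta.
\]
The algorithm is in $NC$, with polylogarithmically many rounds of oracle queries.
\end{proposition}
\begin{proof}
We use induction on $\ell$. For $\ell=0$ we list all the pieces. Note two consequences of the statement for $\ell-1$. By adding the trivial test to $\pi$, we can also preserve the total mass to within $\delta$. By taking $\pi$ to be a point mass, we can estimate $\nu(f)$ for any given test $f$ in $NC$.

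For the induction step, treat each pattern separately and add the resulting lists. Each position of the pattern carries a family of measures, one for each choice of symbols. Initially these are the true weights. We perform $O(r)$ operations in turn.
\begin{enumerate}
\item Replace the true measures at one position by lists, using the induction hypothesis.
\item When the four parts of a split all carry lists, merge them into one position, which carries the lists of their valid compositions. Then shorten these lists using Lemma~\ref{lem-thin}.
\end{enumerate}
The rules carry lists from the start, and at the end a single position remains. Operation (1) increases the norm of a family by at most one, if its accuracy is a small enough inverse polynomial. Shortening a list preserves its mass. So by Lemma~\ref{lem-norm}, the product of the norms over any set of positions is always $(\log N)^{O(r)}=N^{o(1)}$.

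Merging is exact, so consider the error from replacing one measure $\nu_1$ by $\tilde\nu_1$. Fix an outer test from $\pi$, and fix parts at all other positions, with matching symbols. If these parts violate a constraint among themselves, or fail the outer test, they contribute no error. Otherwise, the remaining part gives a valid piece that passes the outer test exactly when it passes a test $f_0f_1f_2\cdots$. Here $f_0$ comes from the outer test, and $f_q$ comes from the part at position $q$ alone.

Take the product of $\pi$ with the measures at the other positions, summed over matching symbols but with \emph{no other constraints}. Let $\pi'$ be its image under the map to $f_0f_1f_2\cdots$. The error of the replacement is at most
\begin{equation}\label{eq-local}
\int|\tilde\nu_1(f)-\nu_1(f)|\,d\pi'(f).
\end{equation}
The errors for the different choices of symbols at one position add, so these can be handled in parallel. A unit mass on one type has norm at most $N^C$. Hence the bound on the norms shows that $\pi'$ has mass $\poly(N)$.

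We also have an oracle for $\pi'$. For a given signature, the integral of $f_0$ is one query to $\pi$. The condition $f_q=1$ is a test on the part at position $q$. We evaluate each measure at that position on this test, directly for a list and by induction for a true measure. We then sum over matching symbols, by $O(r)$ contractions of polynomial-size tables along the pattern. By the bound on the norms, errors in the tables grow by at most a polynomial factor.

For operation (1), the induction hypothesis now makes (\ref{eq-local}) as small as we need. For operation (2), Lemma~\ref{lem-thin} gives a candidate for which
\[
\int(\tilde\nu_1(f)-\nu_1(f))^2\,d\pi'=\sum_{P,P'}(\tilde\nu_1-\nu_1)(P)\,(\tilde\nu_1-\nu_1)(P')\int f(P)f(P')\,d\pi'
\]
is at most $\poly(N)/R$. We evaluate the right side by the oracle and choose the best candidate. By Cauchy--Schwarz, a polynomial $R$ makes (\ref{eq-local}) small enough. This $R$ depends only on the masses and the accuracy, so list sizes do not grow from one merge to the next.

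There are polynomially many replacements, so inverse-polynomial accuracy for each is sufficient. The recursion has constant depth. Each level makes polynomially many calls, in polylogarithmically many rounds, which gives the claimed complexity.
\end{proof}

\section{Proof of Theorem~\ref{thm-fool}}\label{app-fool}

We build $\cD$ by repeatedly merging and shortening distributions, as is usual for fooling automata \cite{nisan,mrs,sivakumar}. The additional task is to ensure that \emph{every} point of the support changes every probability by a small factor.

Pad the number $n'$ of bits to a power of two. For an event $v$, let $M_{v,i}(\xi_i)$ be the stochastic matrix for step $i$ of its automaton, when that bit has mean $z_i+(1-z_i^2)\theta_i$. Mix each such matrix, with weight $N^{-12}$, with the matrix that moves to a uniformly random state. This changes $\Delta_v$ by $O(N^{-5})$. For each bit $i$, take also a sequence of $2\times2$ stochastic matrices whose product has $(1+\xi_i)/2$ as an entry.

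For a dyadic interval $I$, let $M_{v,I}$ be the product over $I$. We often omit $v$. Let $\bar M_I$ be its mean under uniform signs, and $R_I=M_I-\bar M_I$. Put $\delta=\sqrt\tau\log^3N$, so that $\delta^2\le\sqrt\tau$. A sign vector on $I$ is \emph{tame} if $|R_J|\le\delta\bar M_J$ entrywise, for every event and every dyadic $J\subseteq I$. For a single bit $J$ we have $|R_J|=O(\sqrt\tau)\bar M_J$, because a move multiplies $1\pm z_i$ by $1+O(\sqrt\tau)$.

If $I$ has halves $I',I''$, then $R_I=R_{I'}\bar M_{I''}+\bar M_{I'}R_{I''}+R_{I'}R_{I''}$. Let $T_J=R_J$ when $J$ is a single bit, and $T_J=R_{J'}R_{J''}$ otherwise. Iterating the identity gives, for each matrix entry $q$,
\[
\frac{(R_I)_q}{(\bar M_I)_q}=\sum_{\text{dyadic }J\subseteq I}Y_J^{I,q},\qquad Y_J^{I,q}=\frac{(\bar M_{<}T_J\bar M_{>})_q}{(\bar M_I)_q},
\]
where $\bar M_<$ and $\bar M_>$ are the mean products over the parts of $I$ before and after $J$. If $J$ is a single bit or both its halves are tame, then $|Y_J^{I,q}|=O(\sqrt\tau)$.

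Under uniform signs, the $Y_J^{I,q}$ have mean zero. They are also orthogonal, since $Y_J^{I,q}$ only involves sets of signs whose smallest dyadic interval is $J$. For an event, every entry of $M_I$ is the multilinear extension of a function with values between $1/\poly(N)$ and one. So Lemma~\ref{lem-hyper} and the last part of Proposition~\ref{prop-moments} give
\begin{equation}\label{eq-var}
\sum_J\bE(Y_J^{I,q})^2=O(\tau\log N).
\end{equation}

We construct a distribution $\cD_I$ on tame vectors for each dyadic $I$. For a single bit it is uniform. For a larger interval, we take $\cD_{I'}\times\cD_{I''}$, condition on tameness, and shorten the result by Lemma~\ref{lem-thin}. Let $\zeta$ be a sufficiently small inverse polynomial. In shortening, we preserve the following to within $\zeta$.
\begin{enumerate}
\item The expectations of $M_{v,I}$ and $M_{u,I}\otimes M_{v,I}$ for all the matrix sequences, in the maximum-row-sum norm.
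\item The law, in total variation, of $\sum Y_J^{H,q}$ over the dyadic $J\subseteq I$ of one length. This is done for every length, event, entry $q$ and dyadic $H\supseteq I$, with each summand rounded to a multiple of $\tau/n'$.
\end{enumerate}
These conditions involve polynomially many bounded functions. So a suitable list can be found in $NC$, and its size is a fixed polynomial.

We claim by induction that each conditioning discards probability at most $\zeta$. Suppose this holds for all proper subintervals of $I$. Errors add under products of stochastic matrices and under convolutions. So the expectations in (1), for these subintervals, are within $O(n'\zeta)$ of their uniform values. Likewise, under $\cD_{I'}\times\cD_{I''}$, each sum in (2) with $H=I$ is within total variation $O(n'\zeta)$ of a sum of independent rounded variables. There, $Y_J^{I,q}$ has its law under $\cD_{J'}\times\cD_{J''}$, or its uniform law if $J$ is a single bit.

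These independent variables are $O(\sqrt\tau)$ in absolute value. Their first two moments are determined by the expectations in (1), and so are within $\poly(N)\zeta$ of the uniform ones. Rounding changes a sum by at most $\tau$. By (\ref{eq-var}) and Bernstein's inequality, each sum is $O(\sqrt\tau\log N)$, except with any desired inverse-polynomial probability in the independent model. There are $O(\log N)$ lengths, and $O(\sqrt\tau\log^2N)\le\delta$.

To transfer this bound without accumulating error, we use the fact that conditioning on tameness multiplies the probability of any event by at most $1/(1-\zeta)$. We also carry out the shortening in (2) with a smaller inverse-polynomial error $\zeta'$. By induction, the law of each rounded sum is then at most $(1-\zeta)^{-n'}\le2$ times the independent law, plus a measure of mass $O(n'\zeta')$. Take $\zeta'$ and the Bernstein failure probability to be $\zeta/\poly(N)$. A union bound over events, entries and lengths shows that the probability of not being tame is at most $\zeta$. This proves the claim.

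Let $\cD$ be the distribution for the full interval. For an event $v$, its probability after the move is, up to the mixing error, one entry of the full product. The mean of this entry is within a factor $1+O(\sqrt{\tau\log N})$ of its value before the move. So tameness gives $|\Delta_v|\le2\delta$. For a clock, $|\Delta_v|\le\max_i|\theta_i|\le2\sqrt\tau$, and $\Delta_v$ is affine in the signs. Finally, by (1), all the moments $\bE\Delta_v$ and $\bE\Delta_u\Delta_v$ are within $N^{-2}$ of their uniform values. So (\ref{eq-moments}) holds under $\cD$. \qed

\end{document}
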